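\documentclass[notitlepage,leqno,10pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\e}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\ov}{\overline}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newenvironment{pf}{\noindent{\sc Proof}.\enspace}{\hfill\rule{2mm}{2mm}\medskip}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{rem}[lem]{Remark}
\newtheorem{cor}[lem]{Corollary}

\title{A short proof of compactness for the \\ $Q$-curvature equation on four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent {\sc abstract}. We give a short proof of Malchiodi's compactness theorem for
fourth-order equations with exponential nonlinearity on closed four-manifolds. The equation is
rewritten in terms of the logarithmic potential of the conformal volume. One integration by
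parts then determines the mass of each concentration point, and the inequalities of Jensen and
Fatou give the rest. No rescaling, classification of entire solutions or neck analysis is needed.

\begin{center}
\bigskip
{\it Key Words:} Paneitz operator, $Q$-curvature, Compactness, Symmetrization

\bigskip
{\bf AMS subject classification: 35B44, 35B45, 35J30, 53C21}
\end{center}

\section{Introduction}

Let $(M,g)$ be a closed Riemannian manifold of dimension four, and let $R_g$ and $Ric_g$ be its
scalar and Ricci curvatures. The {\em $Q$-curvature} and the {\em Paneitz operator} of $g$
(see \cite{bo}, \cite{pa}) are
$$
Q_g=-\frac1{12}\left(\Delta_gR_g-R_g^2+3|Ric_g|^2\right);\qquad
P_g\varphi=\Delta_g^2\varphi-\dv\left[\left(\frac23R_g\,g-2Ric_g\right)\n\varphi\right].
$$
Under a conformal change $\tilde g=e^{2w}g$ they are linked by
$P_gw+2Q_g=2Q_{\tilde g}e^{4w}$. In particular the number $k_P=\int_MQ_g\,dV_g$ depends only on
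the conformal class, and the conformal metrics of unit volume and constant $Q$-curvature
correspond to the solutions of
\begin{equation}\label{eq:Qc}
P_gw+2Q_g=2k_Pe^{4w},\qquad\int_Me^{4w}dV_g=1 .
\end{equation}

Assume that the kernel of $P_g$ consists of the constants. Chang and Yang \cite{cy} solved
\eqref{eq:Qc} by minimization when $P_g\ge0$ and $k_P<8\pi^2$. Djadli and Malchiodi \cite{dm}
solved it whenever $k_P$ is not a positive integer multiple of $8\pi^2$. Their minimax method
first produces solutions of nearby equations, and this motivates the study of sequences
$(u_l)_l\subseteq H^2(M)$ such that
\begin{equation}\label{eq:pl}
P_gu_l+2Q_l=2k_le^{4u_l}\quad\hbox{in }M,\qquad\int_Me^{4u_l}dV_g=1,
\end{equation}
where the $k_l$ are real numbers and
\begin{equation}\label{eq:Ql}
Q_l\to Q_0\qquad\hbox{in }C^0(M).
\end{equation}
Integration of \eqref{eq:pl} shows that $k_l=\int_MQ_l\,dV_g$, so that
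$k_l\to k_0:=\int_MQ_0\,dV_g$.

\medskip

\noindent The purpose of this note is to give a simple proof of the following result of
Malchiodi, \cite[Theorem 1.1]{mal}.

\begin{thm}\label{th:bd}
Let $\ker P_g=\{constants\}$, and let \eqref{eq:pl} and \eqref{eq:Ql} hold. If
$k_0\notin\{8\pi^2,16\pi^2,24\pi^2,\dots\}$, then for every $\alpha\in(0,1)$ the sequence
$(u_l)_l$ is bounded in $C^{3,\alpha}(M)$, and in particular in $C^\alpha(M)$.
\end{thm}

\noindent The operator $P_g$ may have negative eigenvalues, and $k_0$ may have any sign. Taking
$Q_l=Q_g$ and iterating the Schauder estimates, one recovers the geometric consequence drawn in
\cite{mal}.

\begin{cor}
If $\ker P_g=\{constants\}$ and $k_P$ is not a positive integer multiple of $8\pi^2$, the
solutions of \eqref{eq:Qc} form a bounded set in $C^m(M)$ for each $m$.
\end{cor}

\noindent The model for these statements is the Liouville equation in two dimensions. There
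Brezis and Merle \cite{bm} established a concentration-compactness alternative, Li and Shafrir
\cite{ls} showed that the concentrated mass is quantized, and Li \cite{li} obtained compactness
on closed surfaces.

The proof in \cite{mal} follows the scheme of \cite{ls}. Solutions are rescaled near their
concentration points, and the limits are identified by Lin's classification theorem \cite{lin}.
Integral Harnack inequalities and an ODE argument show that the necks carry no volume, and an
induction deals with clusters of bubbles. Druet and Robert \cite{dr} independently gave a shorter
proof for smooth data, which was adapted to all even dimensions by Martinazzi \cite{mar}; see also
Ndiaye \cite{nd}. These proofs, too, extract and classify the bubbles and then estimate the
volume between them. For a quasilinear relative of \eqref{eq:pl}, Esposito and Malchiodi
\cite{em} obtained quantization from a Pohozaev identity, combined with scaling arguments and the
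asymptotics of fundamental solutions.

\medskip

\noindent We argue instead with a weak limit $\mu$ of the probability measures
$\mu_l=e^{4u_l}dV_g$. Up to a constant and an error bounded in $C^1(M)$, the function $4u_l$ is
$k_l/\pi^2$ times the logarithmic potential of $\mu_l$. We apply the divergence theorem to
$e^{4u_l}X$, where $X$ is a truncated dilation field centered at a point $p$. The potential
contributes a double integral, whose kernel becomes bounded once it is symmetrized. In the limit,
the mass $m=\mu(\{p\})$ satisfies
$$
4m=\frac{k_0}{2\pi^2}\,m^2 .
$$
So all the atoms of $\mu$ have mass $8\pi^2/k_0$, however the concentration takes place. If there
is an atom, Fatou's lemma shows that $\mu$ is purely atomic, which is incompatible with the
hypothesis on $k_0$. If there is none, the sequence is bounded.

The tools are borrowed. The uses of Jensen's inequality and of Fatou's lemma go back to
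\cite{bm}, and have counterparts in \cite{mal} and \cite{mar}. The computation of concentrated
masses by symmetrizing a Green's function is due, for second-order problems in two dimensions, to
Senba and Suzuki \cite{ss} and to Ohtsuka and Suzuki \cite{os}; the latter work is the closest to
ours in method. In $\R^n$ the same cancellation gives the Pohozaev identities for integral
equations of Xu \cite{xu} and Hyder \cite{hy}. Ahmedou, Wu and Zhang \cite{awz} use a localized
dilation identity to fix the masses for the singular Paneitz equation, in addition to a
quantization theorem. Our contribution is to observe that symmetrization can replace the whole
blow-up analysis of \eqref{eq:pl}, for any metric and for merely continuous data. We apply it to
an explicit function of the distance, so that estimates on the Green's function of $P_g$ are not
needed either.

Section \ref{s:pr} contains the reduction to an integral equation. In Section \ref{s:conc} we
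treat separately the points which are atoms of $\mu$ and those which are not. Theorem
\ref{th:bd} is deduced in Section \ref{s:fa}.

\section{Notation and preliminaries}\label{s:pr}

We write $d(x,y)$ for the geodesic distance, $B_r(p)$ for the open geodesic balls, $i(M)$ for the
injectivity radius, and $\ov w$ for the mean value of a function $w$. Constants denoted by $C$
never depend on $l$. From now on we assume \eqref{eq:pl}, \eqref{eq:Ql} and
$\ker P_g=\{constants\}$. The hypothesis on $k_0$ will enter only in the last step.

We use the standard $L^q$ theory of elliptic operators (see \cite{adn}) in the following form. If
$1<q<\infty$ and $w$ is a distribution on $M$ with $P_gw\in L^q(M)$, then $w\in W^{4,q}(M)$ and
\begin{equation}\label{eq:ell}
\|w-\ov w\|_{W^{4,q}(M)}\le C_q\|P_gw\|_{L^q(M)} .
\end{equation}
This is the only place where the kernel of $P_g$ matters. Since $H^2(M)\subseteq W^{1,4}(M)$,
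Trudinger's embedding \cite{tr} gives $e^{4u_l}\in L^q(M)$ for all $q<\infty$. Hence each $u_l$ is
of class $C^3$.

Fix $0<r_0<\min\{1,i(M)\}$ and a smooth function $\chi:[0,\infty)\to[0,1]$ which equals $1$ on
$[0,\frac12]$ and $0$ on $[1,\infty)$. Set
$$
\Lambda(t)=\chi\Big(\frac t{r_0}\Big)\log\frac1t;\qquad L(x,y)=\Lambda(d(x,y)),
$$
with $L=+\infty$ on the diagonal. The kernel $L$ is symmetric, lower semicontinuous, and smooth
off the diagonal. Moreover
\begin{equation}\label{eq:L}
L\ge0;\qquad e^{L(x,y)}\le1+\frac1{d(x,y)};\qquad|\Lambda'(t)|\le\frac Ct .
\end{equation}
We define
$$
\mu_l=e^{4u_l}dV_g;\qquad U_l(x)=\int_ML(x,y)\,d\mu_l(y);\qquad
\beta_l=\frac{k_l}{\pi^2};\qquad\beta_0=\frac{k_0}{\pi^2}.
$$
As $\mu_l$ has a continuous density and $|\n_xL|\le C/d$, the function $U_l$ is of class $C^1$
and can be differentiated under the integral sign.

\begin{lem}\label{l:rep}
There exist functions $h_l$ and numbers $Z_l$ such that
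\begin{equation}\label{eq:rep}
e^{4u_l}=\frac1{Z_l}\,e^{h_l+\beta_lU_l};\qquad\|h_l\|_{C^1(M)}\le C;\qquad
Z_l=\int_Me^{h_l+\beta_lU_l}dV_g\ge C^{-1}.
\end{equation}
\end{lem}

\begin{pf}
We first check that, in the sense of distributions,
\begin{equation}\label{eq:par}
P_gL(\cdot,y)=8\pi^2\delta_y+E(\cdot,y),\qquad|E(x,y)|\le C\,d(x,y)^{-2}.
\end{equation}
Only a neighborhood of $y$ needs attention. In normal coordinates at $y$, let $r=d(\cdot,y)$ and
$a=r\,\partial_r\log\sqrt{\det g}$. The function $a$ is smooth and vanishes to second order at
$y$, with bounds that are uniform in $y$. For radial functions one has
$\Delta_g\phi=\phi''+(3+a)\phi'/r$. Since the flux of $\n r^{-2}$ through small spheres tends to
$-2|S^3|=-4\pi^2$, we find
$$
\Delta_g\log\frac1r=-\frac2{r^2}-\frac a{r^2};\qquad
\Delta_g\frac1{r^2}=-4\pi^2\delta_y-\frac{2a}{r^4}.
$$
The functions $\log r$ and $a/r^2$ are of class $W^{2,1}$ near $y$, and their first and second
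derivatives are $O(r^{-2})$. Thus $\Delta_g^2\log\frac1r=8\pi^2\delta_y+O(r^{-2})$, and the
remaining terms of $P_g$, which have order at most two, contribute $O(r^{-2})$. This gives
\eqref{eq:par}.

Now let $w_l=4u_l-\beta_lU_l$. By \eqref{eq:pl}, \eqref{eq:par} and Fubini's theorem, the terms
containing $e^{4u_l}$ cancel in $P_gw_l$, leaving
$$
P_gw_l=-8Q_l-\beta_l\int_ME(\cdot,y)\,d\mu_l(y).
$$
The functions $E(\cdot,y)$ are uniformly bounded in $L^{3/2}(M)$, and $\mu_l$ is a probability
measure. Hence $P_gw_l$ is bounded in $L^{3/2}(M)$. By \eqref{eq:ell} and the embedding
$W^{4,3/2}(M)\subseteq C^1(M)$, the functions $h_l=w_l-\ov w_l$ are bounded in $C^1(M)$.

The first formula in \eqref{eq:rep} holds with $Z_l=e^{-\ov w_l}$, and the integral expression for
$Z_l$ follows from $\mu_l(M)=1$. Finally $0\le\int_MU_l\,dV_g\le C$ by Fubini's theorem, so
Jensen's inequality yields $Z_l\ge C^{-1}$.
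\end{pf}

\section{The concentration phenomenon}\label{s:conc}

In this section we suppose that $\mu_l$ converges weakly to a probability measure $\mu$ on $M$.

\subsection{Points without concentration}

The following is the estimate of Brezis and Merle \cite{bm}, in the form that we need.

\begin{pro}\label{p:reg}
If $\mu(\{p\})=0$, there exist $r>0$ and $C>0$ such that
$\|e^{4u_l}\|_{L^2(B_r(p))}\le C/Z_l$ for all large $l$.
\end{pro}

\begin{pf}
Let $b=1+2\sup_l|\beta_l|$, and choose $r$ so small that the closure of $B=B_{2r}(p)$ has
$\mu$-measure less than $1/b$. Then $b\le1/\mu_l(B)$ for large $l$. For $x\in B_r(p)$, the part of
$U_l(x)$ which comes from $M\setminus B$ is bounded. Using $L\ge0$ and then Jensen's inequality,
we get
$$
e^{2\beta_lU_l(x)}\le e^{bU_l(x)}
\le C\exp\left(\frac1{\mu_l(B)}\int_BL(x,y)\,d\mu_l(y)\right)
\le\frac C{\mu_l(B)}\int_Be^{L(x,y)}d\mu_l(y).
$$
By \eqref{eq:L}, the integral of the right-hand side with respect to $x$ is bounded. The claim now
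follows from \eqref{eq:rep}.
\end{pf}

\subsection{The mass of a concentration point}

\begin{pro}\label{p:mass}
If $m=\mu(\{p\})>0$, then $\beta_0m=8$.
\end{pro}

\begin{pf}
Let $X$ be a smooth vector field on $M$. The integral of $\dv(e^{4u_l}X)$ vanishes, and
$4\n u_l=\n h_l+\beta_l\n U_l$ by \eqref{eq:rep}. The term with $\n U_l$ is an absolutely
convergent double integral. Averaging it with the one obtained by exchanging $x$ and $y$, we find
\begin{equation}\label{eq:poh}
\int_M\big(\dv X+\langle X,\n h_l\rangle\big)\,d\mu_l
+\frac{\beta_l}2\int_M\int_MK(x,y)\,d\mu_l(x)\,d\mu_l(y)=0,
\end{equation}
where, for $x\ne y$,
$$
K(x,y)=\langle X(x),\n_xL(x,y)\rangle+\langle X(y),\n_yL(x,y)\rangle .
$$
Put $s=d(x,y)$. If $s\ge r_0$, then $K(x,y)=0$. Otherwise, let $\gamma:[0,s]\to M$ be the
minimizing unit-speed geodesic from $x$ to $y$. Since $\n_xd=-\dot\gamma(0)$ and
$\n_yd=\dot\gamma(s)$, we have
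\begin{equation}\label{eq:K}
K(x,y)=\Lambda'(s)\Big[\langle X,\dot\gamma\rangle\Big]_0^s
=\Lambda'(s)\int_0^s\langle\n_{\dot\gamma}X,\dot\gamma\rangle\,dt .
\end{equation}
By \eqref{eq:L}, it follows that $|K|\le C\|\n X\|_{L^\infty}$.

For $0<\e<r_0/4$ we now take $X=\chi(r/\e)\,r\n r$, where $r=d(\cdot,p)$. In the rest of the
proof the constants are also independent of $\e$. The field $X$ vanishes outside $B_\e(p)$ and
satisfies $|X|\le r$ and $|\n X|\le C$. Hence $|K|\le C$ and
$|\langle X,\n h_l\rangle|\le C\e$. In $B_{\e/2}(p)$ it is the gradient of $r^2/2$, so there
$\n X=\mathrm{Id}+O(r^2)$. Divide $M$ into the sets
$$
I=\{r<\e^2\};\qquad A=\{\e^2\le r\le\e\};\qquad F=\{r>\e\}.
$$
The function $\dv X$ is $4+O(\e)$ on $I$, bounded on $A$, and zero on $F$. For the symmetric
kernel $K$ there are four cases.
\begin{itemize}
\item If $x,y\in I$, then $\gamma$ stays in $B_{2\e^2}(p)\subseteq B_{\e/2}(p)$ and
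$\Lambda'(s)=-1/s$. So $K=-1+O(\e)$ by \eqref{eq:K}.
\item If $x\in I$ and $y\in F$, then $|X(x)|\le\e^2$, $X(y)=0$ and $s\ge\e/2$. So $|K|\le C\e$.
\item If $x,y\in F$, then $K=0$.
\item The pairs with a point in $A$ have $\mu_l\otimes\mu_l$-measure at most $2\mu_l(A)$, and
$|K|\le C$ on them.
\end{itemize}
Therefore \eqref{eq:poh} gives
$$
\left|4\mu_l(I)-\frac{\beta_l}2\,\mu_l(I)^2\right|\le C\big(\e+\mu_l(A)\big).
$$
For all but countably many $\e$, the spheres $\{r=\e^2\}$ and $\{r=\e\}$ are $\mu$-null. For such
$\e$ we can let $l\to\infty$, and we obtain the same inequality for $\mu$ and $\beta_0$. As
$\e\to0$, we have $\mu(I)\to m$ and $\mu(A)\le\mu(\{0<r\le\e\})\to0$. We conclude that
$8m=\beta_0m^2$.
\end{pf}

\section{Proof of Theorem \ref{th:bd}}\label{s:fa}

Suppose that $\|u_l\|_{C^{3,\alpha}(M)}\to\infty$ along a subsequence. Passing to a further
subsequence, we may assume that $\mu_l$ converges weakly to a probability measure $\mu$. Let $S$
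be the set of atoms of $\mu$.

\medskip

\noindent{\bf Step 1.} {\em The set $S$ is not empty.}

\medskip

\noindent If it were, Proposition \ref{p:reg}, a finite covering of $M$ and the bound
$Z_l\ge C^{-1}$ would show that $e^{4u_l}$ is bounded in $L^2(M)$. By \eqref{eq:pl} and
\eqref{eq:ell}, $u_l-\ov u_l$ would be bounded in $W^{4,2}(M)\subseteq C^0(M)$, and the condition
$\int_Me^{4u_l}dV_g=1$ would then bound $\ov u_l$. Thus $u_l$ and $P_gu_l$ would be uniformly
bounded. By \eqref{eq:ell} with $q$ large, $u_l$ would be bounded in $C^{3,\alpha}(M)$, contrary
to our assumption.

\medskip

\noindent{\bf Step 2.} {\em The measure $\mu$ is carried by $S$.}

\medskip

\noindent Take $p\in S$, of mass $m$. By Proposition \ref{p:mass} we have $\beta_0m=8$, and in
particular $\beta_0>0$. Since $L(x,\cdot)$ is non-negative and lower semicontinuous, for every
$x\in M$
$$
\liminf_{l\to\infty}\beta_lU_l(x)\ge\beta_0\int_ML(x,y)\,d\mu(y)\ge8L(x,p).
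$$
Fatou's lemma and \eqref{eq:rep} then imply
$$
\liminf_{l\to\infty}Z_l\ge C^{-1}\int_{B_{r_0/2}(p)}\frac{dV_g(x)}{d(x,p)^8}=+\infty .
$$
By Proposition \ref{p:reg}, each point outside $S$ lies in an open ball $B$ for which
$\mu(B)\le\liminf_l\mu_l(B)\le\liminf_lC/Z_l=0$. Countably many of these balls cover
$M\setminus S$, so $\mu(M\setminus S)=0$.

\medskip

\noindent{\bf Step 3.} {\em Conclusion.}

\medskip

\noindent By Proposition \ref{p:mass}, every point of $S$ has mass $8\pi^2/k_0$. Hence $S$ is
finite, and by Step 1 it has $N\ge1$ elements. By Step 2,
$$
1=\mu(S)=N\,\frac{8\pi^2}{k_0}.
$$
Thus $k_0=8N\pi^2$, which the hypothesis excludes. The theorem is proved.
\hfill\rule{2mm}{2mm}

\begin{rem}
Without any assumption on $k_0$, the same three steps describe the loss of compactness. If
$(u_l)_l$ is unbounded, then $k_0=8N\pi^2$ for some integer $N\ge1$, and along a subsequence
$k_le^{4u_l}dV_g$ converges weakly to $8\pi^2(\delta_{p_1}+\dots+\delta_{p_N})$, where the points
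$p_i$ are distinct. For smooth data this is known from \cite{dr}.
\end{rem}

\end{document}
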